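\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\mathrm{Var}}

\title{\textsc{Scaling Limit and Fluctuations of\\ Brochette First-Passage Percolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Brochette first-passage percolation, each axis-parallel line of $\Z^d$ gives one random passage time to all its edges. Suppose that this time exceeds its infimum $a$ by at most $t$ with probability $\sim t^\beta$. For $\beta>d-1$ and bounded passage times, we prove that the metric, with its linear part removed and divided by $n^{1-(d-1)/\beta}$, converges together with its geodesics. The limit is built from Poisson roads. It is a random metric if $a=0$ and a directed metric if $a>0$. In the plane, we obtain a limit law for the passage time for every $a$, every $\beta$ and every direction, with no moment assumption. For $a>0$ the planar model is exactly solvable. For instance, if the passage times are uniform on $[1,2]$, then off the axes $T(0,nx)-n\|x\|_1$ is asymptotically Gaussian, with mean $\frac\pi2\log n$ and variance $\big(\frac{13}2-\frac{3\pi^2}{16}-\frac74\zeta(3)\big)\log n$.
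\end{abstract}
\emph{Keywords:} First-passage percolation, scaling limit, central limit theorem, geodesics, Poisson roads.\\
\emph{AMS classification:} 60K35, 60F05, 60D05.

\section{Introduction}
\subsection{The classical model}
Give every nearest-neighbour edge $e$ of $\Z^d$, $d\ge2$, a passage time $\tau_e\ge0$. For a path $\Gamma$, let $T(\Gamma)=\sum_{e\in\Gamma}\tau_e$. For $x,y\in\R^d$, let $T(x,y)$ be the infimum of $T(\Gamma)$ over the paths from $\lfloor x\rfloor$ to $\lfloor y\rfloor$. A path that achieves the infimum is a \emph{geodesic}. This is the first-passage percolation of Hammersley and Welsh \cite{HW}, surveyed in \cite{ADH}.

For i.i.d.\ passage times, under mild assumptions, $T(0,nx)$ grows linearly and large balls have a deterministic shape \cite{CD}. The main questions concern the next order. How large are the fluctuations, and what is their law? Do the rescaled metric and its geodesics converge? In the plane the limit is expected to be the directed landscape \cite{DOV}, but to our knowledge no limit law has been proved on $\Z^d$ when the time constant is positive. For critical planar weights, Kesten and Zhang \cite{KZ} proved a central limit theorem. We address these questions for a model with long-range dependence.

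\subsection{The Brochette model and its continuous version}
The following model was introduced by Marivain \cite{M1}. An \emph{integer line} is a line of $\Z^d$ parallel to a coordinate axis.

\begin{defi}
Let $(\tau_\delta)$ be non-negative i.i.d.\ random variables with distribution function $F$, indexed by the integer lines. In Brochette first-passage percolation, every edge of $\delta$ has passage time $\tau_\delta$.
\end{defi}

Let $a$ be the infimum of the support of $F$, and call $\xi=\tau-a$ the \emph{excess}. We always assume that, for some $\beta>0$,
\begin{equation}\label{H}
F(a+t)\sim t^\beta\qquad\text{as }t\to0^+.
\end{equation}
The case $F(a+t)\sim Ct^\beta$ reduces to this one on multiplying the passage times by $C^{1/\beta}$.

Under moment conditions, \cite{M1} shows that $T(0,nx)/n\to a\|x\|_1$ and proves a shape theorem. For $d=2$, $a=0$ and bounded atomless passage times, it also shows that $\E[T(0,nx)]$ is of order $1$, $\log n$ or $n^{1-1/\beta}$ when $\beta<1$, $\beta=1$ or $\beta>1$ respectively. Higher dimensions are left open there. The sequel \cite{M2} finds, in several regimes, the order of the height of the geodesics from $0$ to $ne_1$. Neither paper gives a limit law for the fluctuations.

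Our limit object is an axis-parallel version of the Poisson roads metric, which was proposed by Aldous \cite{Ald}, constructed by Kendall \cite{Ken} and studied in \cite{Kahn,Bl,BCK}.

\begin{defi}
A \emph{road} of direction $i$ is a line of $\R^d$ parallel to $e_i$ together with a weight $w>0$. Let $\Pi$ be the Poisson process of roads that has, in each direction, intensity $du\otimes\beta w^{\beta-1}dw$, where $u\in\R^{d-1}$ is the position of the line. Let $w_i(z)$ be the weight of the road of direction $i$ through $z$, or $+\infty$ if there is none. The cost of a Lipschitz curve $\gamma:[0,1]\to\R^d$ is
$$
L(\gamma)=\sum_{i=1}^d\int_0^1w_i(\gamma(t))\,|\gamma_i'(t)|\,dt,\qquad\text{with }\infty\cdot0=0.
$$
If $a=0$, every curve is \emph{allowed}. If $a>0$, a curve is allowed when each of its coordinates is monotone. Let $D(x,y)$ be the infimum of $L$ over the allowed curves from $x$ to $y$.
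\end{defi}

\subsection{The results}
Call a pair $(x,y)$ \emph{admissible} if $x\ne y$ when $a=0$, and if $x_i\neq y_i$ for all $i$ when $a>0$. Set
$$
\chi=1-\frac{d-1}\beta,\qquad T_n(x,y)=\frac{T(nx,ny)-an\|x-y\|_1}{n^\chi}.
$$

\begin{theo}[Scaling limit]\label{th:scaling}
Let $d\ge2$ and $\beta>d-1$, and assume that the passage times are bounded. For each $n$, the model can be coupled with $\Pi$ so that the following holds.
\begin{enumerate}
\item For every admissible pair, $T_n(x,y)\to D(x,y)$ in $L^p$ for all $p<\infty$, and $D(x,y)$ is not constant.
\item If $a=0$, then $D$ is almost surely a metric inducing the Euclidean topology, and $T_n\to D$ uniformly on compact sets, in probability.
\item For every admissible pair, almost surely, some allowed curve achieves $D(x,y)$ and all such curves have the same trace. The geodesics from $nx$ to $ny$, divided by $n$, converge to this trace in probability for the Hausdorff distance.
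\end{enumerate}
\end{theo}

In particular, if $(0,x)$ is admissible, then $\E[T(0,nx)]-an\|x\|_1\sim c\,n^\chi$ and $\Var\,T(0,nx)\sim c'n^{2\chi}$ with $c,c'>0$.

\begin{rem}
The condition $\beta>d-1$ cannot be weakened. Let $\rho_R$ be the smallest weight of a road meeting $[-R,R]^d$. Crossing the annulus between the radii $R/2$ and $R$ costs at least $R\rho_R/2$, and $R\rho_R$ has the law of $R^\chi\rho_1$. If $\chi\le0$, the sum of these costs over $R=2^{-k}$ diverges almost surely, so $D(0,x)=\infty$ for $x\neq0$.
\end{rem}

In the plane we treat all the regimes. Fix $x$ with $x_1,x_2>0$, and consider the roads that meet $[0,x_1]\times[0,x_2]$. Describe each of them by its position $p$ and its weight $w$. Let $v_*$ and $h_*$ be the smallest vertical and horizontal weights. For $s>0$:
\begin{itemize}
\item $X(s)$ is the value of $p$ for the vertical road that minimises $w+sp$;
\item $X'(s)$ is the value of $x_1-p$ for the vertical road that minimises $w+s(x_1-p)$;
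\item $Y(s)$ and $Y'(s)$ are defined in the same way from the horizontal roads.
\end{itemize}
Ties occur for countably many $s$ and are broken arbitrarily. Put
\begin{equation}\label{formula}
\mathcal F(x)=x_1h_*+x_2v_*+\int_0^\infty\big(X(s)Y(s)+X'(s)Y'(s)\big)\,ds.
\end{equation}

\begin{theo}[Limit laws in the plane]\label{th:plane}
Let $d=2$ and let $F$ be continuous. Let $x\in\N^2$ with $x_1>0$, and put $\cE_n=T(0,nx)-an\|x\|_1$. If $(0,x)$ is admissible, the following convergences hold in distribution.
\begin{enumerate}
\item If $\beta<1$, then $\cE_n$ converges to a finite random variable.
\item If $\beta=1$ and $F(a+t)=t+O(t^{1+\epsilon})$ for some $\epsilon\in(0,1]$, then
$$
\frac{\cE_n-\mu\log n}{\sqrt{\log n}}\longrightarrow\mathcal N(0,\sigma^2).
$$
When $a>0$,
$$
\mu=\frac\pi2,\qquad\sigma^2=\frac{13}2-\frac{3\pi^2}{16}-\frac74\zeta(3)\approx2.546 .
$$
When $a=0$, the constants $\mu$ and $\sigma$ are positive and do not depend on $F$. Moreover $\mu$ does not depend on $x$, and $\sigma$ depends only on whether $x_2=0$.
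\item If $\beta>1$, then $\cE_n/n^{1-1/\beta}\to D(0,x)$. When $a>0$, we have $D(0,x)=\mathcal F(x)$.
\end{enumerate}
In the remaining case $a>0$ and $x_2=0$, we have for all $t\geq0$
\begin{equation}\label{axis}
\P\Big(\cE_n>t\,(nx_1)^{\frac\beta{\beta+1}}\Big)\longrightarrow\exp\Big(-\frac{t^{\beta+1}}{a(\beta+1)}\Big).
\end{equation}
\end{theo}

By symmetry this covers every direction. Item 2 includes the uniform and exponential distributions and their shifts.

Our last result concerns planar geodesics. For $a=0$, \cite{M2} leaves open their existence when $\beta<1$, and an upper bound on their height when $\beta=1$ or when the passage times are unbounded. We settle these questions in the plane.

\begin{theo}[Geodesics in the plane]\label{th:geo}
Let $d=2$ and let $F$ be continuous.
\begin{enumerate}
\item Let $a=0$. Almost surely, any two vertices are joined by a geodesic. For each $\eta>0$ there is $R$ such that, for each $n\ge1$, with probability at least $1-\eta$ all the geodesics between vertices of $[-n,n]^2$ stay in $[-Rn,Rn]^2$.
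\item For any $a\ge0$, almost surely there is no bi-infinite geodesic.
\end{enumerate}
\end{theo}

\begin{rem}
For $d\ge3$ we do not obtain limit laws when $\beta\le d-1$, nor for pairs that are not admissible.
\end{rem}

Several ingredients come from earlier work. Lemma \ref{lem:moment} is a directed lattice version of the recursive construction of \cite{Ken,Kahn}. These two papers also prove uniqueness of geodesics for isotropic roads, by arguments different from ours. It is known in algorithmics that the best monotone path in a grid with row and column costs is found by merging two convex hulls: this is the standard solution of the task \emph{Sightseeing in Kyoto} (Japanese Olympiad in Informatics, spring camp 2022). The process $X(s)$ is the vertex process used by Groeneboom \cite{Gro} for random convex hulls. Circuits in dyadic annuli go back to \cite{KZ}, and our proof that $\sigma>0$ uses a change of measure in the spirit of \cite{Cha}.

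The paper is organised as follows.
\begin{itemize}
\item Section \ref{S2} proves Theorem \ref{th:scaling}.
\item Section \ref{S3} gives two deterministic lemmas on planar grids and proves Theorem \ref{th:geo}.
\item Section \ref{S4} proves Theorem \ref{th:plane}, except for item 2.
\item Section \ref{S5} proves the central limit theorem, using two lemmas from the appendix.
\end{itemize}
The letters $K$ and $c$ denote positive constants that may change from line to line, and $\one=(1,\dots,1)$. We write $O_\P(b_n)$ for $b_n$ times a tight sequence. For $x\le y$ in $\Z^d$, let $\vec T(x,y)$ be the minimum of $\sum_{e\in\Gamma}\xi_e$ over the monotone paths from $x$ to $y$. Finally, let
$$
g(t)=\inf\{u\ge0:F(a+u)\ge1-e^{-t^\beta}\}.
$$
This function is non-decreasing, and $g(t)\sim t$ as $t\to0$. If $\P(m>t)=e^{-t^\beta}$, then $g(m)$ has the law of $\xi$.

\section{The scaling limit}\label{S2}
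In this section $\beta>d-1$ and the passage times are bounded, so that $g(t)\le Kt$ for all $t$. We first bound the moments of $T_n$. We then couple the two models and compare them in both directions. Uniqueness of the limiting geodesic comes last.

\begin{lem}\label{lem:moment}
For $p\geq1$ and $\eta>0$ there is $K$ such that $\|\vec T(0,x)\|_{L^p}\le K\|x\|_\infty^\chi$ whenever $\min_ix_i\ge\eta\|x\|_\infty$. If $a=0$, then $\|T(0,x)\|_{L^p}\le K\|x\|_\infty^\chi$ for all $x\in\Z^d$.
\end{lem}
\begin{proof}
We may assume that $p\ge4d/\chi$. For $u\in\Z^d$, let $Q_r(u)=ru+\{0,\dots,r-1\}^d$. Let $M_r(u,u')$ be the maximum of $\vec T(x,y)$ over $x\in Q_r(u)$ and $y\in Q_r(u')$, and let $M_r=M_r(0,2\cdot\one)$.

Suppose that $\ell=u'-u-2(d+1)\one$ has non-negative coordinates. Put $c_0=u$ and $c_i=c_{i-1}+2\cdot\one+\ell_ie_i$, so that $c_d+2\cdot\one=u'$. The same $r^{d-1}$ lines of direction $i$ pass through $Q_r(c_{i-1}+2\cdot\one)$ and $Q_r(c_i)$. Let $\xi_i^*$ be their smallest excess. Since $g(t)\le Kt$, we have $\|\xi^*_i\|_{L^p}\le Kr^{-(d-1)/\beta}$. We follow the best of these lines for $\ell_ir$ steps, for each $i$, and fill the $d+1$ gaps optimally. This gives
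$$
M_r(u,u')\le\sum_{i=0}^dM_r(c_i,c_i+2\cdot\one)+\sum_{i=1}^d\ell_i\,r\,\xi_i^*,
$$
and therefore
\begin{equation}\label{rec}
\|M_r(u,u')\|_{L^p}\le(d+1)\|M_r\|_{L^p}+K\|u'-u\|_1r^\chi .
\end{equation}
Fix an integer $b\ge2d+1$ with $(d+1)b^{-\chi/2}<1$. The variable $M_{br}$ is a maximum of $b^{2d}$ variables $M_r(u,u')$ with $b+1\le u_i'-u_i\le3b$. Hence
$$
\|M_{br}\|_{L^p}\le b^{\chi/2}\big((d+1)\|M_r\|_{L^p}+3dbKr^\chi\big).
$$
As $M_1$ is bounded, induction gives $\|M_r\|_{L^p}\le Kr^\chi$ for all $r$ of the form $b^k$.

Now apply \eqref{rec} with $u=0$, $u'=\lfloor x/r\rfloor$ and the largest $r=b^k$ such that $2(d+1)r\le\min_ix_i$. This proves the first claim, which is trivial if there is no such $r$. For the second claim, use $T(0,x)\le\vec T(0,y)+\vec T(x,y)$ with $y=2\|x\|_\infty\one$.
\end{proof}

\paragraph{The coupling.} Let $U$ be uniform on $[0,1)^d$ and independent of $\Pi$, and let $\pi_n(z)=\lfloor nz+U\rfloor$. The map $\pi_n$ sends each road onto an integer line. Let $m_\delta$ be the smallest weight of a road sent onto $\delta$. With $\lambda_n=n^{(d-1)/\beta}$, we set
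$$
\tau_\delta=a+g(m_\delta/\lambda_n).
$$
Given $U$, the $m_\delta/\lambda_n$ are independent with tail $e^{-t^\beta}$, so the $\tau_\delta$ have the required law. Let $g_n(t)=\lambda_ng(t/\lambda_n)$. Then $g_n(t)\le Kt$, and $g_n(t)\to t$ uniformly on bounded sets. For a lattice path $\Gamma$, put
$$
L_n(\Gamma)=n^{-\chi}\sum_{e\in\Gamma}\xi_e=\frac1n\sum_{e\in\Gamma}g_n(m_{\delta(e)}),
$$
where $\delta(e)$ is the integer line containing $e$.

\begin{lem}\label{lem:lower}
Almost surely, the following holds for all $U$, $x$, $y$ and $M<\infty$. Let $\Gamma_n$ be paths from $\lfloor nx\rfloor$ to $\lfloor ny\rfloor$, given for infinitely many $n$, with $\limsup L_n(\Gamma_n)\le M$. Then a subsequence of $\Gamma_n/n$, parametrised at constant speed, converges uniformly to a curve $\gamma$ with $L(\gamma)\le M$.
\end{lem}
\begin{proof}
Since $R\rho_R$ has the law of $R^\chi\rho_1$, almost surely $\limsup_{R\to\infty}R\rho_R=\infty$. Choose $R\ge8$ with $x,y\in[-R/4,R/4]^d$ and $R\rho_R>4M$. For large $n$, each edge of $\Gamma_n/n$ in $[-R+1,R-1]^d$ contributes at least $\rho_R/(2n)$ to $L_n$. Thus $\Gamma_n/n$ stays in this box and has bounded length. By the Arzel\`a--Ascoli theorem, a subsequence $\gamma^n$ converges uniformly to a Lipschitz curve $\gamma$.

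Let $f_i$ be continuous with $0\le f_i\le w_i$. If $z$ lies on a rescaled edge $e$ of direction $i$, the road that achieves $m_{\delta(e)}$ passes within distance $1/n$ of $z$. So $g_n(m_{\delta(e)})\ge f_i(z)-o(1)$, uniformly in the box. The derivatives of $\gamma^n$ converge weakly to those of $\gamma$, whence
$$
M\ge\liminf_n\sum_i\int f_i(\gamma^n)\,|d\gamma^n_i|\ge\sum_i\int f_i(\gamma)\,|d\gamma_i| .
$$
Only finitely many roads of weight below a given level meet a bounded set. Hence $w_i$ is lower semicontinuous, and we can let $f_i$ increase to $w_i$.
\end{proof}

For fixed $n$, the same confinement argument shows that lattice geodesics exist, because $g_n(\rho_R)\sim\rho_R$ as $R\to\infty$.

The converse comparison is more delicate, since a curve of finite cost may use infinitely many roads. When $d\ge3$ the roads do not even intersect. We avoid describing such curves by averaging over the shift $U$. Write $\E_U$ for this average.

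\begin{lem}\label{lem:upper}
Almost surely, $\limsup_n\E_U[T_n(x,y)]\le D(x,y)$ for all $x,y$.
\end{lem}
\begin{proof}
Let $\gamma$ be an allowed curve from $x$ to $y$ with $L(\gamma)<\infty$. Let $\mathcal C_i=\{t:n\gamma_i(t)+U_i\in\Z\}$. By the area formula, for every Borel function $\varphi\ge0$,
\begin{equation}\label{area}
\E_U\sum_{t\in\mathcal C_i}\varphi(t)=\int_\R\ \sum_{t:\,n\gamma_i(t)=u}\varphi(t)\,du=n\int_0^1\varphi(t)|\gamma_i'(t)|\,dt .
\end{equation}
So for almost every $U$ the sets $\mathcal C_i$ are finite. They are also disjoint and avoid $0$ and $1$, as the $U_i$ are independent and uniform.

It follows that $t\mapsto\pi_n(\gamma(t))$ describes a lattice path $\Gamma$, which makes at most one step at each time $t\in\mathcal C_i$ and no other step. This step lies on the image $\delta$ of the line of direction $i$ through $\gamma(t)$. Thus $m_\delta\le w_i(\gamma(t))$. With the convention $g_n(\infty)=\infty$, \eqref{area} gives
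$$
\E_U[L_n(\Gamma)]\le\sum_i\int_0^1g_n\big(w_i(\gamma(t))\big)|\gamma_i'(t)|\,dt .
$$
The right-hand side tends to $L(\gamma)$ by dominated convergence. If $a>0$, then $\Gamma$ is monotone, so its length is $n\|x-y\|_1+O(1)$. In all cases its endpoints are within bounded distance of $nx$ and $ny$. Therefore $T_n(x,y)\le L_n(\Gamma)+O(n^{-\chi})$.
\end{proof}

\begin{proof}[Proof of items 1 and 2 of Theorem \ref{th:scaling}]
Consider a subsequence along which $T_n(x,y)$ converges to some $M<\infty$, and geodesics $\Gamma_n$. Then $\limsup L_n(\Gamma_n)\le M$. If $a>0$, the length of $\Gamma_n$ is $n\|x-y\|_1+O(n^\chi)$. The limit curve in Lemma \ref{lem:lower} then has $\ell^1$ length $\|x-y\|_1$, so it is allowed. Hence, almost surely,
\begin{equation}\label{liminf}
\liminf_nT_n(x,y)\ge D(x,y)\qquad\text{for all }U,x,y.
\end{equation}
With Lemma \ref{lem:upper}, this shows that $D(x,y)=\lim\E_U[T_n(x,y)]$. In particular $D(x,y)$ is measurable.

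Let $(x,y)$ be admissible, and drop it from the notation. By Lemma \ref{lem:moment}, $T_n$ is bounded in every $L^p$, so $D<\infty$ almost surely. By \eqref{liminf} and dominated convergence, $\E_U(D-T_n)_+\to0$. Therefore
$$
\E_U|T_n-D|=\E_U[T_n]-D+2\,\E_U(D-T_n)_+\longrightarrow0 .
$$
This gives convergence in probability, and then in every $L^p$. Moreover
\begin{equation}\label{positive}
D(x,y)\ge\|x-y\|_\infty\,\rho_{\|x\|_\infty+\|x-y\|_\infty}.
\end{equation}
The right-hand side is an unbounded random variable, so $D(x,y)$ is not constant.

Now let $a=0$, and fix $0<\alpha<\chi$ and $R>0$. Lemma \ref{lem:moment} and Kolmogorov's dyadic chaining give random variables $H_n$ such that $\sup_n\E[H_n]<\infty$ and
$$
T_n(x,y)\le H_n\big(\|x-y\|_\infty+1/n\big)^\alpha\qquad\text{for all }x,y\in[-R,R]^d .
$$
By \eqref{liminf}, $D(x,y)\le(\liminf H_n)\|x-y\|_\infty^\alpha$ on this box, and $\liminf H_n<\infty$ by Fatou's lemma. Together with \eqref{positive}, this shows that $D$ is a metric with the Euclidean topology. The two H\"older bounds and the triangle inequality turn convergence on a finite net into uniform convergence.
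\end{proof}

Uniqueness follows from an infinite-dimensional symmetry of $\Pi$.

\begin{lem}\label{lem:unique}
For an admissible pair $(x,y)$, almost surely all the allowed curves that achieve $D(x,y)$ have the same trace.
\end{lem}
\begin{proof}
Fix a direction $i$. For a curve $\gamma$ of finite cost, let $A^\gamma$ and $B^\gamma$ be the images under $\gamma_i$ of the measures
$$
w_i(\gamma)|\gamma_i'|\,dt\qquad\text{and}\qquad\sum_{j\ne i}w_j(\gamma)|\gamma_j'|\,dt .
$$
Their total masses add up to $L(\gamma)$. By the area formula, $A^\gamma$ has the density $u\mapsto\sum_{t:\gamma_i(t)=u}w_i(\gamma(t))$, and this sum has finitely many terms for almost every $u$. The measure $B^\gamma$ is purely atomic, since it is carried by the $i$-th coordinates of the roads of the other directions.

Let $\phi\in C_c^\infty(\R)$ vanish at $x_i$ and $y_i$, and let $(\Phi_s)_{s\in\R}$ be its flow. We transform $\Pi$ by applying $\Phi_s$ to the $i$-th coordinate of space. Roads of direction $i$ keep their weights. A road of another direction, with $i$-th coordinate $u$, has its weight multiplied by $\Phi_s'(u)^{-1/\beta}$. This preserves the measure $du\,d(w^\beta)$, so we obtain a flow that preserves the law of $\Pi$. It fixes $x$ and $y$ and preserves the class of allowed curves.

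The value of $D(x,y)$ for the transformed process is $D_s=\inf_\gamma L^s(\gamma)$, where
$$
L^s(\gamma)=\int\Phi_s'\,dA^\gamma+\int(\Phi_s')^{-1/\beta}\,dB^\gamma .
$$
Since $|\partial_s\log\Phi_s'|\le\|\phi'\|_\infty$, the function $s\mapsto D_s$ is locally Lipschitz, hence differentiable almost everywhere. It is also a stationary process. By Fubini's theorem, it is almost surely differentiable at $s=0$. If $\gamma$ achieves $D(x,y)$, then $L^s(\gamma)\ge D_s$ with equality at $s=0$. Thus
$$
\frac{dD_s}{ds}\Big|_{s=0}=\int\phi'\,d\big(A^\gamma-\beta^{-1}B^\gamma\big),
$$
and the right-hand side is the same for all minimisers.

Almost surely this holds for a countable $C^1$-dense family of functions $\phi$. Let $\gamma$ and $\tilde\gamma$ be minimisers, and let $\nu=A^\gamma-A^{\tilde\gamma}-\beta^{-1}(B^\gamma-B^{\tilde\gamma})$. This signed measure has compact support, and $\int\phi'd\nu=0$ for every test function $\phi$ vanishing at $x_i$ and $y_i$. So $\nu$ is a multiple of the Lebesgue measure on the interval between $x_i$ and $y_i$. Its atomic part vanishes, which gives $B^\gamma=B^{\tilde\gamma}$. As $L(\gamma)=L(\tilde\gamma)$, the total mass of $\nu$ is then zero. Hence $\nu=0$ and $A^\gamma=A^{\tilde\gamma}$.

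Almost surely, the weights of the roads are linearly independent over $\mathbb Q$. The equality of the densities therefore implies that, for almost every $u$, the two curves meet the hyperplane $\{z_i=u\}$ on the same roads of direction $i$, that is, at the same points. This holds for every $i$. Along any non-trivial arc of $\gamma$ some coordinate sweeps an interval, so the arc meets the trace of $\tilde\gamma$. Traces are closed, and so they coincide.
\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{th:scaling}]
Every subsequence has a further subsequence along which $T_n(x,y)\to D(x,y)$ almost surely. Along it, Lemma \ref{lem:lower} shows that any sequence of rescaled geodesics is relatively compact. Its limit points are allowed curves of cost at most $D(x,y)$. So minimisers exist, and Lemma \ref{lem:unique} identifies the limit.
\end{proof}

\section{Geodesics in the plane}\label{S3}
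From now on $d=2$ and $F$ is continuous. A \emph{grid} is a family of horizontal and vertical lines with positive weights, such that only finitely many lines of weight below any given level meet any bounded set. A line is \emph{faster} than another if its weight is strictly smaller. Paths in a grid consist of finitely many segments, and a segment costs its length times its weight.

\begin{lem}\label{lem:record}
If a geodesic of a grid travels along a line $\ell$, it cannot meet lines parallel to $\ell$ and faster than $\ell$ both before and after doing so.
\end{lem}
\begin{proof}
Suppose that it does, with $\ell$ vertical of weight $w$. Let $y$ be its last point on a faster vertical line before the segment of $\ell$, and let $y'$ be the first such point after. Between $y$ and $y'$, the vertical segments have positive total length and weights at least $w$. Let $h$ be the fastest horizontal line used between $y$ and $y'$. Go instead vertically from $y$ to $h$, then along $h$, then vertically to $y'$. The horizontal cost and the vertical length do not increase, and the new vertical weights are less than $w$. The new path is strictly cheaper, a contradiction.
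\end{proof}

In particular, a geodesic between two crossing points uses no line slower than all four lines through its endpoints. Applying this to finite subgrids, we see that geodesics between crossing points exist in any grid whose lines have bounded positions.

The next lemma solves the problem in a rectangle $B=[0,x_1]\times[0,x_2]$. It applies to the roads of $\Pi$. When $x\in\N^2$, it also applies to the integer lines weighted by their excesses, and we then define $\mathcal F(x)$ from these lines.

\begin{lem}\label{lem:formula}
In both cases, the minimal cost of a curve from $0$ to $x$ inside $B$ is $\mathcal F(x)$, and it is achieved by a monotone curve.
\end{lem}
\begin{proof}
We claim that a vertical line $(p,w)$ meeting $B$ satisfies
\begin{equation}\label{minorant}
w\ge v_*+\int_0^\infty(X(s)-p)_+\,ds+\int_0^\infty\big(X'(s)-(x_1-p)\big)_+\,ds,
\end{equation}
with equality if $p$ is of the form $X(t)$ or $x_1-X'(t)$. Let $V(s)$ be the minimum of $w+sp$ over the vertical lines. It is concave, $V(0)=v_*$, and its derivative is the non-increasing function $X$. Let $p_*$ be the position of the fastest vertical line. If $p\le p_*$, the second integral in \eqref{minorant} vanishes, and
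$$
v_*+\int_0^\infty(X(s)-p)_+\,ds=\sup_{t\geq0}\big(V(t)-tp\big)\le w,
$$
with equality if $p=X(t)$. The case $p\ge p_*$ is symmetric, and horizontal lines satisfy the analogous bound.

Fix $s$, and give the weight $(X(s)-p)_+$ to the vertical line at $p$ and the weight $(Y(s)-p)_+$ to the horizontal line at $p$. For these weights, the cost of a curve is at least the total variation along it of
$$
\psi(z)=(X(s)-z_1)_+(Y(s)-z_2)_+ .
$$
Since $\psi(x)=0$, this cost is at least $\psi(0)=X(s)Y(s)$. Equality holds for every monotone curve through $(X(s),Y(s))$. The same argument applies from the corner $x$. Integrating over $s$ and using \eqref{minorant}, we find that every curve in $B$ costs at least $\mathcal F(x)$.

As $s$ decreases from $\infty$ to $0$, the points $(X(s),Y(s))$ increase from $0$ to the crossing of the two fastest lines. Join consecutive points by a horizontal and then a vertical segment, and do the same from the corner $x$. All the inequalities above are equalities for the resulting monotone curve.
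\end{proof}

\paragraph{Layers and circuits.} \emph{Layer} $i$ consists of the lines whose position is in $[2^i,2^{i+1})$ or in $[-2^{i+1},-2^i)$. It is made of four strips, two in each direction. The fastest lines of the four strips bound a rectangle around the origin. We call its boundary $\cO_i$, and its upper right corner $o_i$. The circuits $\cO_i$ are nested, and $\cO_i$ has length at most $2^{i+4}$. We use these notions for integer lines, with $i\geq0$, and for roads.

\begin{proof}[Proof of Theorem \ref{th:geo}]
Let $a=0$. Let $A_i$ be the event that the four lines of $\cO_i$ have weight at most $2\cdot2^{-i/\beta}$, and that every line with position in $[-2^{i+5},2^{i+5})$ has weight greater than $2^{-i/\beta}$. By \eqref{H} and Poisson approximation, $\P(A_i)\ge c$ for large $i$.

On $A_i$, any two points of $\cO_i$ are joined along $\cO_i$ at cost at most $2^{i+4}2^{-i/\beta}$. Going from $\cO_i$ out of the square $[-2^{i+5},2^{i+5})^2$ costs more than this. So a path between vertices inside $\cO_i$ that leaves the square can be replaced by a strictly cheaper path within the square. Geodesics between such vertices therefore exist and stay in the square.

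Let $A_i^m\supset A_i$ be the event obtained by ignoring the lines with position in $[-2^{i-m},2^{i-m})$. It depends only on the layers $i-m,\dots,i+4$, and $\P(A_i^m\setminus A_i)\le K2^{-m}$. For large $j$, consider the indices $i=j+t(m+5)$ with $1\le t\le q$. The corresponding events $A_i^m$ are independent, so one of the $A_i$ occurs with probability at least $1-(1-c)^q-Kq2^{-m}$. Choosing $q$ and then $m$ large proves item 1.

For item 2, we first note that an infinite geodesic cannot stay in a vertical strip. Indeed, let $w$ be the smallest vertical weight in the strip, and take a vertical line of weight $w'<w$. The geodesic would meet horizontal lines of weight at most $a+1$ at arbitrarily large distance $h$ from each other. It pays at least $wh$ between them, whereas a detour through the faster line costs $w'h+O(1)$. Horizontal strips are excluded in the same way.

A bi-infinite geodesic thus travels along some vertical line $\ell$, and each of its two halves meets all the vertical lines of a half-plane. Almost surely every half-plane contains a vertical line faster than $\ell$. This contradicts Lemma \ref{lem:record}.
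\end{proof}

\section{Limit laws in the plane}\label{S4}
We first separate the contributions of the two endpoints. Let $(0,x)$ be admissible, with $x$ as in Theorem \ref{th:plane}. Give a step the cost $\xi_e$ if it goes up or right, and $\xi_e+2a$ otherwise. Then $\cE_n$ is the infimum of the costs of the paths from $0$ to $nx$. Let $Z_k$ be the minimal cost from $0$ to $\cO_k$. It increases with $k$, and depends only on the lines with position in $[-2^{k+1},2^{k+1})$.

Define $\cO_k'$, $o_k'$ and $Z_k'$ in the same way around $nx$. For this we use the translation $z\mapsto nx+z$ if $a=0$, and the reflection $z\mapsto nx-z$ if $a>0$. Let $k=\lfloor\log_2n\rfloor-3$. Then $Z_k$ and $Z_k'$ involve distinct vertical lines. Their horizontal lines are distinct if $x_2>0$, and are the same if $x_2=0$. We can therefore realise the pair $(Z_k,Z_k')$ in two fixed environments, which are either independent or share their horizontal lines.

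\begin{lem}\label{lem:split}
We have $\cE_n=Z_k+Z_k'+O_\P(n^{1-1/\beta})$.
\end{lem}
\begin{proof}
A path from $0$ to $nx$ meets $\cO_k$ and then $\cO_k'$, so $\cE_n\ge Z_k+Z_k'$. Conversely, from any point of $\cO_k$ we can reach $o_k$ by moving up and right along $\cO_k$, and similarly at the other end. Join $o_k$ to $o_k'$ by the vertical line through $o_k$ and the horizontal line through $o_k'$. If $a>0$, this link only goes up and right. The added segments have total length $O(n)$. They lie on the lines of the two circuits, whose excesses are $O_\P(n^{-1/\beta})$.
\end{proof}

\begin{proof}[Proof of items 1 and 3 of Theorem \ref{th:plane}, and of \eqref{axis}]
Let $\beta<\beta'<1$. By the Borel--Cantelli lemma, the lines of $\cO_i$ have excess at most $2^{-i/\beta'}$ for all large $i$. The monotone path through $o_0,o_1,o_2,\dots$ that follows these lines has finite cost, because $\sum_i2^{i-i/\beta'}<\infty$. So $Z_k$ and $Z'_k$ increase to finite limits $Z$ and $Z'$. By Lemma \ref{lem:split}, $\cE_n\to Z+Z'$ in distribution.

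Let $\beta>1$. Theorem \ref{th:scaling} applies to the truncated times $\min(\tau,a+M)$, with a limit that does not depend on $M$. Suppose that the four lines through $0$ and $nx$ have excess less than $M$. By Lemma \ref{lem:record}, a geodesic of the truncated model then uses no truncated line, so the two passage times are equal. The probability of this event tends to $1$ as $M\to\infty$, uniformly in $n$. This proves the convergence in item 3, and Lemma \ref{lem:formula} gives the formula.

For \eqref{axis}, we may take $x=e_1$. Let $h_j$ be the excess of the horizontal line at height $j$, and let $\mathcal M_n=\min_{j\in\Z}(2a|j|+nh_j)$. By considering the fastest horizontal line used by a path, we get $\cE_n\ge\mathcal M_n$. Conversely, fix $\ell$. Take the fastest vertical line with abscissa in $[0,\ell]$ and the fastest with abscissa in $[n-\ell,n]$, and let $\eta_\ell$ be the larger of their excesses. Using them to reach and to leave the optimal height gives
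$$
\cE_n\le2\ell h_0+(1+\eta_\ell/a)\mathcal M_n .
$$
Here $\eta_\ell\to0$ in probability as $\ell\to\infty$, uniformly in $n$. Finally, by \eqref{H},
$$
\P\Big(\mathcal M_n>t\,n^{\frac\beta{\beta+1}}\Big)\longrightarrow\exp\Big(-\int_\R(t-2a|u|)_+^\beta\,du\Big)=\exp\Big(-\frac{t^{\beta+1}}{a(\beta+1)}\Big).\qedhere
$$
\end{proof}

\section{The case $\beta=1$}\label{S5}
We now prove item 2 of Theorem \ref{th:plane}. In each direction the roads form a Poisson process of intensity $dp\,dw$. The map $(p,w)\mapsto(2p,w/2)$ preserves this intensity and all costs, so the rescaled layers are i.i.d. We give the integer line at position $i$ the excess $g(m_i)$, where $m_i$ is the smallest weight of a parallel road with position in $[i,i+1)$. The function $g$ is strictly increasing, since $F$ is continuous, and $g(t)=t+O(t^{1+\epsilon})$ as $t\to0$.

\subsection{The case $a>0$}
Let $\mu$ and $\sigma$ be the explicit constants of the theorem.

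\paragraph{The continuous model.} Let $X^c(s)$ be the position of the point that minimises $w+sp$ in a Poisson process of unit intensity on $(0,\infty)^2$. Let $Y^c$ be an independent copy. By scaling, $\sqrt s\,X^c(s)$ is stationary as a function of $\log s$. Its density $p\mapsto\int_0^\infty e^{-(w+p)^2/2}dw$ is bounded and has a Gaussian tail. For integers $j<k$, put
$$
I_{j,k}=\int_{4^{-k}}^{4^{-j}}X^c(s)Y^c(s)\,ds .
$$
Let $S_{j,k}$ be the same integral when only the points with $p\in[2^j,2^k)$ are kept.

Let $s\in[4^{-k},4^{-j}]$. One of the kept layers $l$ satisfies $2^l\le s^{-1/2}\le2^{l+1}$. Comparing with its fastest point shows that the truncated minimisers, multiplied by $\sqrt s$, have uniformly bounded moments. They differ from the true minimisers with probability at most $K(2^j\sqrt s+2^{-k}/\sqrt s)$. By H\"older's inequality,
$$
\|I_{j,k}-S_{j,k}\|_{L^2}\le K\int_{4^{-k}}^{4^{-j}}\big(2^j\sqrt s+2^{-k}/\sqrt s\big)^{1/4}\frac{ds}s\le K .
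$$
Since $I$ is additive, Lemma \ref{lem:clt} applies to $S$. So $I_{0,k}$ satisfies a central limit theorem. By Lemma \ref{lem:constants}, its mean is $\frac\pi8\log4^k$ and its variance is equivalent to $\frac{\sigma^2}4\log4^k$.

\paragraph{Monotone lattice paths.} Let $y=y^{(n)}\in\N^2$ satisfy $y/n\to x$. We show that
\begin{equation}\label{directedclt}
\frac{\vec T(0,y)-\mu\log n}{\sqrt{\log n}}\longrightarrow\mathcal N(0,\sigma^2).
\end{equation}
By Lemma \ref{lem:formula}, $\vec T(0,y)=\mathcal F(y)$. The first two terms of \eqref{formula} are $O_\P(1)$. Let $k=\lfloor\log_2n\rfloor$ and $j=\lfloor k^{1/3}\rfloor$.

If $X(s)>r$, every vertical line at a position in $[0,r/2]$ has excess greater than $sr/2$. Therefore $\P(X(s)>r)\le\exp(-cr\min(sr,1))$, and the moments of $\sqrt sX(s)$ are bounded uniformly in $n$ and $s\le1$. We also have $XY\le K4^k$. For $s\ge1$ we have $X(s)\le X(1)$, and $X(s)=0$ once $s$ exceeds the excess of the vertical line through $0$. It follows that the values $s\notin[4^{j-k},4^{-j}]$ contribute $O_\P(j)$ to $\int XY\,ds$.

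Build the vertical lines in the left half of the rectangle from the Poisson process that defines $X^c$. Build those in the right half from an independent process, with positions measured from the right side. Do the same for the horizontal lines.

Let $s\in[4^{j-k},4^{-j}]$. The values $(w+sp)/\sqrt s$ form a Poisson process of intensity $u\,du$. Except with probability $e^{-k^2/2}+K\eta$, the smallest is at most $k$ and the next one exceeds it by more than $\eta$. Now replace $w+sp$ by $g(w)+s\lfloor p\rfloor$ in these values. For large $n$:
\begin{itemize}
\item those with $w\le2k\sqrt s$ change by at most $Kk^22^{-\epsilon j}$;
\item those with $w>2k\sqrt s$ remain larger than $3k/2$;
\item positions in the right half give values at least $c2^j>2k$.
\end{itemize}
Taking for $\eta$ a large multiple of $k^22^{-\epsilon j}$, we get $\P(X(s)\ne\lfloor X^c(s)\rfloor)=O(k^{-4})$. With the moment bounds, this yields
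$$
\E|X(s)Y(s)-X^c(s)Y^c(s)|\le K\big(k^{-2}s^{-1}+s^{-1/2}\big).
$$
The integral of the right-hand side over $[4^{j-k},4^{-j}]$ tends to $0$. The other corner is treated in the same way, so
$$
\vec T(0,y)=I_{j,k-j}+I'_{j,k-j}+O_\P(j),
$$
where $I'$ is an independent copy of $I$. Since $\log4^{k-2j}=2\log n+O(j)$, \eqref{directedclt} follows.

\paragraph{All lattice paths.} Clearly $\cE_n\le\vec T(0,nx)$. Let $b=\lceil\log^2n\rceil\one$. By \eqref{directedclt}, with probability tending to $1$ we have $\cE_n<a\log^2n$. In that case a geodesic from $0$ to $nx$ stays in the rectangle with corners $-b$ and $nx+b$. Lemma \ref{lem:formula} holds for all the paths in this rectangle, monotone or not, so
$$
\vec T(-b,nx+b)\le\vec T(-b,0)+\cE_n+\vec T(nx,nx+b).
$$
By \eqref{directedclt}, the first and last terms on the right are $O_\P(\log\log n)$. Both $\vec T(-b,nx+b)$ and $\vec T(0,nx)$ satisfy \eqref{directedclt}, hence so does $\cE_n$.\qed

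\subsection{The case $a=0$}
Let $\Pi$ and $\Pi'$ be the road processes that define the two environments of Lemma \ref{lem:split}. They are independent if $x_2>0$, and otherwise share their horizontal roads. For $-\infty\le i\le j\le k$, let $\Theta^i_{j,k}$ be the distance from $o_j$ to $o_k$ in the grid formed by the layers $i,\dots,k$ of $\Pi$. Write $\Theta_{j,k}=\Theta^j_{j,k}$, and use primes for $\Pi'$.

Let $P_i$ be $2^{i+4}$ times the largest weight of the four roads of $\cO_i$. The $P_i$ are i.i.d.\ and have all moments. Going round $\cO_i$ costs at most $P_i$, and $\Theta_{i,i+1}\le P_i+P_{i+1}$.

\paragraph{Almost additivity.} We first show that
\begin{equation}\label{local}
\|\Theta_{j,k}-\Theta^i_{j,k}\|_{L^2}\le K .
\end{equation}
Let $J$ be the smallest integer $m\ge j$ such that, for all $l\ge m$, both roads through $o_l$ are faster than all the roads in the layers below $j$. Comparing exponential variables gives $\P(J>m)\le K2^{j-m}$. By H\"older's inequality, $W=\sum_{l=j}^{J-1}(P_l+P_{l+1})$ is bounded in $L^2$.

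If $k\le J$, then $\Theta_{j,k}\le W$. If $k>J$, a geodesic from $o_J$ to $o_k$ in the layers $i,\dots,k$ costs at most $W+\Theta^i_{j,k}$. By Lemma \ref{lem:record}, it uses no layer below $j$. In both cases $0\le\Theta_{j,k}-\Theta^i_{j,k}\le2W$, which proves \eqref{local}.

For $j<k<l$, cut a geodesic from $o_j$ to $o_l$ at its first visit to $\cO_k$, and join this point to $o_k$ along $\cO_k$. This gives
$$
\Theta_{j,k}+\Theta^j_{k,l}-2P_k\le\Theta_{j,l}\le\Theta_{j,k}+\Theta_{k,l}.
$$
By \eqref{local}, $\Theta$ is additive up to errors bounded in $L^2$. So Lemma \ref{lem:clt} applies to $S_{j,k}=\Theta_{j,k-1}+\Theta'_{j,k-1}$, with some constants $\mu_0$ and $\sigma_0$. They do not depend on $F$, and $\mu_0$ does not depend on the joint law of $(\Pi,\Pi')$. Crossing the annulus between the radii $2^l$ and $2^{l+1}$ costs at least $2^l\rho_{2^{l+1}}$, which has mean $1/8$. Hence $\mu_0>0$.

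\paragraph{The roads that can be used.} Let $0\le j\le k$ and $\kappa=k^{1/4}$. Let $\mathcal G$ be the event that, for $j\le l\le k$, the four roads of $\cO_l$ have weight at most $\kappa2^{-l}$. Then $\P(\mathcal G^c)\le4(k+1)e^{-\kappa}\to0$. On $\mathcal G$, a geodesic for $\Theta^i_{j,k}$ only uses roads in the region
$$
\cR=\{(p,w):|p|\le2^{k+1},\ w\max(|p|,2^j)\le4\kappa\},
$$
whose area is $O(\kappa k)$. Indeed, by Lemma \ref{lem:record} every road used has $w\le\kappa2^{-j}$. This settles the layers up to $j+1$. Before using a road in a layer $l\ge j+2$, the geodesic crosses a parallel road of $\cO_{l-1}$, and afterwards it reaches $o_k$. The same lemma then gives $w\le\kappa2^{1-l}$.

\paragraph{The variance is positive.} Suppose that $\sigma_0=0$. By Lemma \ref{lem:clt}, $S_{0,k+1}=\mu_0k+O_\P(1)$. Multiply the intensity of the roads by $\lambda=1+k^{-3/4}$. This amounts to dividing the weights by $\lambda$, so for the new intensity
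$$
S_{0,k+1}=\mu_0k-(\mu_0+o(1))k^{1/4}+O_\P(1).
$$
On the other hand, take $j=0$ above. The event $\mathcal G$ and its analogue for $\Pi'$ are determined by the roads in $\cR$, and on these events so is $S_{0,k+1}$. The total variation distance between the two laws of the roads in $\cR$ is
$$
O\big((\lambda-1)\sqrt{\kappa k}\big)=O(k^{-1/8}).
$$
So the two laws of $S_{0,k+1}$ are asymptotically equal in total variation. This is a contradiction, and $\sigma_0>0$.

\paragraph{Return to the lattice.} Let $k$ be as in Lemma \ref{lem:split}, and let $j=\lfloor k^{1/3}\rfloor$. The lattice circuits are obtained from the continuous ones by rounding the positions down. Let $\widehat\Theta$ be the lattice distance from $o_j$ to $o_k$ within $[-2^{k+1},2^{k+1})^2$. Almost surely, for large $l$, each line of the lattice circuit $\cO_l$ has at most twice the weight of the corresponding road. So going from $0$ to $o_j$ costs $O_\P(j)$, and going round $\cO_k$ costs $O_\P(1)$. Hence $Z_k=\widehat\Theta+O_\P(j)$.

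Since $g$ is strictly increasing, the argument about $\cR$ also applies on the lattice. On $\mathcal G$, a geodesic for $\widehat\Theta$ only uses lines whose fastest road is in $\cR$. The region $\cR$ contains $N=O_\P(\kappa k)$ roads, all of weight at most $w_0=4\kappa2^{-j}$. A self-avoiding path on these roads has at most $N^2$ segments.

We turn a continuous geodesic into a lattice path by rounding its corners. We turn a lattice geodesic into a continuous path by replacing each line with its fastest road. In both directions, the length of each segment changes by at most $1$, and its weight increases by a factor at most $1+Kw_0^\epsilon$. Since $\Theta^{-\infty}_{j,k}=O_\P(k)$, on $\mathcal G$ we get
$$
|\widehat\Theta-\Theta^{-\infty}_{j,k}|\le Kw_0^\epsilon\,\Theta^{-\infty}_{j,k}+KN^2w_0,
$$
which tends to $0$ in probability. By \eqref{local}, $Z_k=\Theta_{j,k}+O_\P(j)$, and the same holds with primes.

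Lemma \ref{lem:split} now shows that $\cE_n$ has the law of $S_{j,k+1}+O_\P(k^{1/3})$. The central limit theorem follows, with $\mu=\mu_0/\log2$ and $\sigma^2=\sigma_0^2/\log2$.\qed

\appendix
\section{Appendix}
The first lemma is a standard block argument, which we include for completeness.

\begin{lem}\label{lem:clt}
Let $(\omega_i)$ be i.i.d., and let $S_{j,k}=f_{k-j}(\omega_j,\dots,\omega_{k-1})$ be square integrable. Assume that $\|S_{j,l}-S_{j,k}-S_{k,l}\|_{L^2}\le K$ for all $j<k<l$. Then there are $\mu_0$ and $\sigma_0\ge0$ such that
$$
\E[S_{0,n}]=\mu_0n+O(1),\qquad\sqrt{\Var\,S_{0,n}}=\sigma_0\sqrt n+O(1),
$$
and $(S_{0,n}-\mu_0n)/\sqrt n\to\mathcal N(0,\sigma_0^2)$ in distribution.
\end{lem}
\begin{proof}
The sequence $\E[S_{0,n}]$ is additive up to a bounded error, so the first claim follows from Fekete's lemma. Let $\bar S=S-\E[S]$ and $s_n=\|\bar S_{0,n}\|_{L^2}$.

Cut $[0,n)$ into $q$ blocks, and merge neighbouring blocks in pairs until only one remains. Round $r\geq1$ has at most $q2^{1-r}$ merges. Their centred errors are independent, with variance at most $K^2$. So $\bar S_{0,n}$ is within $4K\sqrt q$, in $L^2$, of the sum of $\bar S$ over the blocks.

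Take blocks of length $m$, except possibly the last. Then $\bar S_{0,n}/\sqrt n$ is within $4K/\sqrt m+o(1)$, in $L^2$, of a normalised i.i.d.\ sum that converges to $\mathcal N(0,s_m^2/m)$. In particular $\limsup_n|s_n/\sqrt n-s_m/\sqrt m|\le4K/\sqrt m$. Thus $s_n/\sqrt n$ has a limit $\sigma_0$, and $|s_m-\sigma_0\sqrt m|\le4K$. Letting $m\to\infty$ gives the convergence in distribution.
\end{proof}

\begin{lem}\label{lem:constants}
The stationary process $G(u)=e^uX^c(e^u)Y^c(e^u)$ has mean $\pi/8$ and an integrable covariance, and
$$
4\int_\R\mathrm{Cov}(G(0),G(u))\,du=\frac{13}2-\frac{3\pi^2}{16}-\frac74\zeta(3).
$$
\end{lem}
\begin{proof}
Let $V(s)$ be the minimum of $w+sp$, so that $V(s)=\int_0^sX^c$. We have $\P(V(s)>y)=e^{-y^2/(2s)}$. Hence $\E[V(s)]=\sqrt{\pi s/2}$ and $\E[X^c(s)]=\sqrt{\pi/(8s)}$, which gives the mean of $G$.

Let $s<t$, and define $\theta\in(0,\pi/2)$ by $\cos^2\theta=s/t$. The event $\{V(s)>y,V(t)>y'\}$ means that a union of two triangles contains no point. The area of this union is
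$$
\frac{y^2}{2s}\ \text{ if }y'\le y,\qquad\frac{y^2}{2s}+\frac{(y'-y)^2}{2(t-s)}\ \text{ if }y<y'<\frac{ty}s,\qquad\frac{y'^2}{2t}\ \text{ if }y'\ge\frac{ty}s .
$$
Integrating the probability over these three regions gives $\E[V(s)V(t)]=s+\theta\sqrt{s(t-s)}+s$. Differentiating in $s$ and in $t$, we obtain
$$
\sqrt{st}\,\E[X^c(s)X^c(t)]=\frac{f(\theta)}4,\qquad f(\theta)=\frac{\theta-\sin\theta\cos\theta}{\sin^3\theta}+2\cos\theta .
$$
The function $f$ is smooth on $[0,\pi/2]$, and $f(\pi/2)=\pi/2$. For $|u|=-2\log\cos\theta$, the covariance equals $(f^2-\pi^2/4)/16$. It is therefore integrable, and the quantity to compute is
$$
\int_0^{\pi/2}\Big(f(\theta)^2-\frac{\pi^2}4\Big)\tan\theta\,d\theta .
$$
By direct differentiation, the integrand equals $A'(\theta)+\theta^2\cot\theta+(\theta^2-\pi^2/4)\tan\theta$, where
$$
A(\theta)=-\frac{\theta^2}{4\sin^4\theta}-\frac{\theta^2+1}{2\sin^2\theta}+\frac\theta2\cot^3\theta-\frac72\theta\cot\theta+\frac14\cot^2\theta+2\sin^2\theta .
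$$
We have $A(0^+)=-5$ and $A(\pi/2)=\frac32-\frac{3\pi^2}{16}$. In the last term, substitute $\pi/2-\theta$ for $\theta$. The two remaining terms then contribute
$$
\int_0^{\pi/2}(2\theta^2-\pi\theta)\cot\theta\,d\theta=-\frac74\zeta(3),
$$
by the classical values $\int_0^{\pi/2}\theta\cot\theta\,d\theta=\frac\pi2\log2$ and $\int_0^{\pi/2}\theta^2\cot\theta\,d\theta=\frac{\pi^2}4\log2-\frac78\zeta(3)$.
\end{proof}

\begin{thebibliography}{DOV22}

\bibitem[Ald14]{Ald}
D.~Aldous. Scale-invariant random spatial networks. \emph{Electron. J. Probab.}, 19(15), 2014.

\bibitem[ADH17]{ADH}
A.~Auffinger, M.~Damron and J.~Hanson. \emph{50 years of first-passage percolation}. University Lecture Series 68, American Mathematical Society, 2017.

\bibitem[Bla22]{Bl}
G.~Blanc. Fractal properties of Aldous--Kendall random metric. arXiv:2207.03349, 2022.

\bibitem[BCK24]{BCK}
G.~Blanc, N.~Curien and J.~Kahn. Geodesics in planar Poisson roads random metric. arXiv:2407.07887, 2024.

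\bibitem[Cha19]{Cha}
S.~Chatterjee. A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.}, 47(4):2140--2171, 2019.

\bibitem[CD81]{CD}
J.~T.~Cox and R.~Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.}, 9(4):583--603, 1981.

\bibitem[DOV22]{DOV}
D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.}, 229(2):201--285, 2022.

\bibitem[Gro88]{Gro}
P.~Groeneboom. Limit theorems for convex hulls. \emph{Probab. Theory Related Fields}, 79:327--368, 1988.

\bibitem[HW65]{HW}
J.~M.~Hammersley and D.~J.~A.~Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli 1713, Bayes 1763, Laplace 1813}, pages 61--110. Springer, 1965.

\bibitem[Kah16]{Kahn}
J.~Kahn. Improper Poisson line process as SIRSN in any dimension. \emph{Ann. Probab.}, 44(4):2694--2725, 2016.

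\bibitem[Ken17]{Ken}
W.~S.~Kendall. From random lines to metric spaces. \emph{Ann. Probab.}, 45(1):469--517, 2017.

\bibitem[KZ97]{KZ}
H.~Kesten and Y.~Zhang. A central limit theorem for ``critical'' first-passage percolation in two dimensions. \emph{Probab. Theory Related Fields}, 107:137--160, 1997.

\bibitem[Mar25]{M1}
M.~Marivain. Brochette first-passage percolation. arXiv:2501.11398, 2025.

\bibitem[Mar26]{M2}
M.~Marivain. Geodesics and wandering exponents in Brochette first-passage percolation. arXiv:2605.23718, 2026.

\end{thebibliography}
\end{document}
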